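# Thermodynamics and weak cosmic censorship in the RN-AdS black hole with quintessence under a self-gravitating scalar field: the optimal rate of approach to extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spherical charged scalar field falling into an RN-AdS black hole surrounded by quintessence, with full back-reaction and arbitrary amplitude and duration. Under an explicit condition, which reduces to the near-horizon Breitenlohner–Freedman bound when the radius changes little, we prove a quantitative form of cosmic censorship. After scattering for a time $\tau$, the temperature obeys $1/T_f\le \mathrm{const}\,(1/T_i+\tau)$. If extremality is approached in infinite advanced time $v$, then $\limsup v\,(Q_\infty-Q)\ge C_*r_\infty^3/Q_\infty$, and we determine the best constant $C_*$. For a massless field, $C_*=(1+\sqrt{1-2\epsilon})^2/\epsilon$, where $\epsilon$ is the dimensionless charge of the field in the throat. Exact solutions of the horizon equations attain both the order $1/\tau$ and the constant $C_*$.

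## I. Introduction

The laws of black hole mechanics [1] identify surface gravity with temperature and horizon area with entropy. Zero temperature marks the edge of the black hole family. Beyond it lie the naked singularities that weak cosmic censorship forbids, so the conjecture is usually tested by pushing a black hole towards this edge.

Hong, Mu and Tao [2] made this test for the RN-AdS black hole with quintessence [3], using a test scalar field and an infinitesimal time interval. They found that the horizon survives, but that the second law can fail in the extended phase space. Hu, Ong and Page [4] traced such failures to the identification of the absorbed energy with internal energy rather than enthalpy. The censorship test has since been extended to general test fields [5], to second order [6,7], and to all perturbative orders [8].

Outside perturbation theory, Kehle and Unger [9] showed that a charged scalar field can make a black hole extremal in finite time. Reall [10] excluded this when the mass $m$ of the field is at least its charge $|q|$. After work of Schneider [11] and a conjecture of Hod and Piran [12], Lee [13] proved that characteristic gluing from Schwarzschild to extremal RN is possible exactly when $(q^2-m^2)M^2>1/4$. For $m\ge|q|$, Kehle and Melo de Oliveira [14] also excluded asymptotic extremality if the field decays like $v^{-s}$ with $s>1/2$, and left slower decay open. These theorems concern asymptotically flat black holes and decide whether extremality can be reached. They do not give the speed at which it can be approached, which is the content of quantitative third laws in ordinary thermodynamics [15].

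In this paper we determine that speed. Theorem 1 bounds the distance from extremality after any finite time. Theorem 2 gives the sharp constant in the asymptotic rate, and Theorem 3 shows optimality. To our knowledge these results are new even without the cosmological constant and quintessence. Our starting identities generalize those of [13,14], and Hardy inequalities and logarithmically winding fields were used for the threshold problem in [11].

Section II sets up the horizon equations. Section III treats the extended and normal phase spaces and constructs the optimal processes. Section IV summarizes the results and their limits.

## II. Complex scalar field in the RN-AdS black hole with quintessence

### A. Black hole solution

The static metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with

$$f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{a}{r^{3\omega_q+1}}+\frac{8\pi P}{3}r^2 . \tag{1}$$

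Here $P=-\Lambda/8\pi$ and $-1<\omega_q<-1/3$. Define $Q_e(r)$ by

$$Q_e^2=r^2+3\omega_q a\,r^{1-3\omega_q}+8\pi Pr^4 . \tag{2}$$

Then $\partial_r(rf)=(Q_e^2-Q^2)/r^2$, and a horizon of radius $r_+$ has

$$S=\pi r_+^2,\qquad T=\frac{Q_e(r_+)^2-Q^2}{4\pi r_+^3}. \tag{3}$$

Thus $Q_e(r)$ is the extremal charge at radius $r$. Throughout we consider radii at which $Q_e>0$ and $\partial_rQ_e>0$.

The extremal throat is $\mathrm{AdS}_2\times S^2$, with electric field $E=Q_e/r^2$ and $\mathrm{AdS}_2$ radius given by $L^{-2}=Q_e\partial_rQ_e/r^3$. For a field of charge $q>0$ and mass $m\ge0$, set $\epsilon=qEL^2$ and $\mu=m^2L^2$. The strict Breitenlohner–Freedman (BF) bound in the throat is

$$\epsilon^2<\tfrac14+\mu . \tag{4}$$

### B. Complex scalar field

We take the action

$$\frac1{16\pi}\int\sqrt{-g}\,\big(R-2\Lambda-F_{ab}F^{ab}-2|D\Psi|^2-2m^2|\Psi|^2\big)\,d^4x$$

and add the anisotropic source of [3]. It has density $8\pi\rho_q=-3\omega_qa\,r^{-3(1+\omega_q)}$, radial pressure $-\rho_q$ and tangential pressure $(1+3\omega_q)\rho_q/2$. With $r$ the area radius, this source is conserved in every spherically symmetric metric.

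Consider an outgoing null cone with affine parameter $\lambda$, and denote $\partial_\lambda$ by a prime. Let $-N$ be the derivative of $r$ along the ingoing null vector whose product with $\partial_\lambda$ is $-1$, and put $y=2rN$. In the gauge $A_\lambda=0$, the Raychaudhuri equation, Gauss's law and the wave equation for $r$ read (compare [9,13])

$$r''=-r\big(|\Psi'|^2+\varrho\big),\qquad Q'=qr^2\,\mathrm{Im}(\bar\Psi\Psi'),\qquad y'=h\equiv\frac{Q_e^2-Q^2}{r^2}-m^2r^2|\Psi|^2 . \tag{5}$$

These equations are exact, and $\Psi(\lambda)$ is free data.

In the normal phase space, $P$ and $a$ are constant and $\varrho=0$. In the extended phase space we let $P$ and $a$ depend on $\lambda$. The energy needed to vary them is carried by neutral ingoing radiation, whose null flux is $\varrho\ge0$.

The function $F=g^{ab}\partial_ar\,\partial_br=yr'/r$ equals $f$ in a static region. In general we define the mass $M(\lambda)$ by equating $F$ to (1).

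A *process* is a smooth solution of (5) with $r>0$ and with $N>0$ for $\lambda>0$, so that there are no anti-trapped spheres. For $\lambda\le\lambda_i$ it is a cone in the exterior of a static black hole with horizon radius $r_i$, charge $Q_i$ and temperature $T_i>0$. On this static part $r$ is linear in $\lambda$. We extend it backwards and choose the origin so that $r(0)=r_i$ and $y(0)=0$.

The advanced time is defined by

$$dv=d\lambda/N,\qquad v(\lambda_i)=0 . \tag{6}$$

In a static region this is the Eddington–Finkelstein time. In general, write the metric as $-e^{2\beta}F\,dV^2+2e^\beta dV\,dr+r^2d\Omega^2$, with $\beta=0$ at infinity. The Einstein equations give $\partial_r\beta=r|D_r\Psi|^2\ge0$, so $dv=e^\beta dV\le dV$. Our lower bounds on $v$ therefore also hold for the time measured at infinity.

## III. Thermodynamics and weak cosmic censorship conjecture

Write $p=r'$ and $z=|\Psi|^2$, and denote $d/dv$ by a dot.

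### A. Extended phase space

Differentiating $rF=yp$ and using (5) gives the first law with back-reaction,

$$\dot M=\frac Qr\dot Q+\frac{4\pi r^3}{3}\dot P-\frac{\dot a}{2r^{3\omega_q}}+r^2\Big(|\dot\Psi|^2+N^2\varrho+\tfrac12m^2z\,\dot r\Big). \tag{7}$$

On a future-complete horizon, $r$ is positive and concave on $[0,\infty)$, so $p\ge0$. This is the area theorem. The second law thus holds however $P$ and $a$ vary, in agreement with [4].

To test censorship we do not assume that a final horizon exists. Consider a process on $[0,\lambda_f]$ with $r(\lambda_f)=r_f$ and $F(\lambda_f)\ge0$. Concavity gives $p\ge0$ throughout. Taking extrema along the cone, define

$$\gamma^2=\max\frac{Q_e}{r^3\partial_rQ_e},\qquad \sigma=\frac1\gamma\min\frac{Q_e}{r^3}. \tag{8}$$

Our hypothesis is

$$\nu^2\equiv\frac14+\frac{m^2-q^2\gamma^2r_f^2}{\sigma^2}>0 . \tag{9}$$

At a single value of $(r,P,a)$ one has $\gamma r=EL$ and $\sigma=1/L$, and (9) is exactly (4). Hence (4) implies (9) whenever $r$, $P$ and $a$ stay in a sufficiently small fixed neighbourhood. No restriction is placed on the amplitude of $\Psi$, on $Q$, or on the duration.

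Take $\nu>0$ and let

$$b_+=\tfrac\sigma4(1+2\nu),\qquad b_-=\tfrac\sigma4\max\{1-2\nu,0\}.$$

Both are non-negative and satisfy

$$2b\sigma-4b^2+m^2-q^2\gamma^2r_f^2=\sigma^2\nu^2-(2b-\sigma/2)^2\ge0. \tag{10}$$

For $b=b_\pm$ define

$$Y=\gamma(Q_e-Q)+brz,\qquad \mathcal M=r(Y^2-F)=rY^2-yp,\qquad \xi=r(2b-iq\gamma r).$$

Let $G=\partial_r(rY^2)-h-|\xi|^2z$, where $\partial_r$ is taken at fixed $Q,z,P,a$. Substituting $Q_e-Q=(Y-brz)/\gamma$ in the term of $h$ that is linear in $Q_e-Q$ gives

$$\begin{aligned}G={}&Y(Y+2brz)+\frac{(Q_e-Q)^2}{r^2}+\frac{2r\,\partial_rQ_e}{\gamma}\Big(\gamma^2-\frac{Q_e}{r^3\partial_rQ_e}\Big)Y\\&+r^2z\Big(\frac{2bQ_e}{\gamma r^3}-4b^2+m^2-q^2\gamma^2r^2\Big).\end{aligned} \tag{11}$$

By (8) and (10), $G\ge0$ whenever $Y\ge0$.

Equations (5) give $Y'=p\,\partial_rY+\mathrm{Re}(\bar\xi\bar\Psi\Psi')+\gamma\,\partial_\lambda Q_e$, where the last derivative is taken at fixed $r$. Therefore

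$$\mathcal M'=p\,(G+|\xi|^2z)+2rY\,\mathrm{Re}(\bar\xi\bar\Psi\Psi')+ry|\Psi'|^2+\mathcal R, \tag{12}$$

with $\mathcal R=ry\varrho+2\gamma rY\partial_\lambda Q_e$. Completing the square,

$$\mathcal M'=pG+\frac ry\,|y\Psi'+Y\xi\Psi|^2-\frac{|\xi|^2z}{y}\,\mathcal M+\mathcal R. \tag{13}$$

This extends the propagation inequality for $M-Q$ in [14].

Suppose that $P'\ge0$ and $a'\le0$, which includes the normal phase space. Then $\partial_\lambda Q_e\ge0$, so $\mathcal R\ge0$ whenever $Y\ge0$.

**Theorem 1.** *Consider a process with $P'\ge0$ and $a'\le0$ that satisfies (9). Suppose it ends at time $\tau$ on a sphere with $\Psi=0$, $Q=Q_f$ and $F=F_f\ge0$. Let $\delta_i$ and $\delta_f$ be the values of $Q_e-|Q|$ at $\lambda=0$ and $\lambda=\lambda_f$. Then $\delta_f>0$ and*

$$\delta_f^2\ge\frac{F_f}{\gamma^2}+\frac{r_i}{r_f}\Big(\frac1{\delta_i}+K\tau\Big)^{-2},\qquad K=\frac{\gamma\,(4b_+^2+q^2\gamma^2r_f^2)}{4(b_+-b_-)}. \tag{14}$$

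*Proof.* Conjugating $\Psi$ reverses the sign of $Q$ in (5), so we may take $Q_f\ge0$. At $\lambda=0$ we have $Y\ge\gamma\delta_i>0$ and $\mathcal M\ge\gamma^2r_i\delta_i^2$.

As long as $Y\ge0$, equation (13) shows that $\mathcal M$ is non-decreasing on the static part. Afterwards it gives

$$\dot{\mathcal M}\ge-\frac{|\xi|^2}{2r}\,z\,\mathcal M . \tag{15}$$

So $\mathcal M$ stays positive. Then $rY^2>yp\ge0$, and $Y$ cannot reach zero. Hence $Y_\pm>0$ and $\mathcal M_\pm>0$ throughout.

Comparing the two values of $b$ bounds the amplitude:

$$\mathcal M_+>\mathcal M_+-\mathcal M_-=r(Y_+^2-Y_-^2)\ge r(Y_+-Y_-)^2=r^3(b_+-b_-)^2z^2 .$$

Inserting this bound on $z$ into (15) yields

$$\frac{d}{dv}\,\mathcal M_+^{-1/2}\le\frac{4b_+^2+q^2\gamma^2r^2}{4\sqrt r\,(b_+-b_-)}\le\frac{K}{\gamma\sqrt{r_i}} .$$

We integrate from $0$ to $\tau$. At the end, $Y=\gamma\delta_f$ and $\mathcal M_+=r_f(\gamma^2\delta_f^2-F_f)$, which gives (14). ∎

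An extremal or overcharged solution has a throat at which $|Q|=Q_e$ and $f\ge0$. By Theorem 1, no process satisfying its hypotheses reaches such a sphere. If the process ends on a horizon, then $F_f=0$, and (3) gives

$$T_f\ \ge\ \frac{Q_e(r_f)}{4\pi r_f^3}\sqrt{\frac{r_i}{r_f}}\;\frac{1}{\delta_i^{-1}+K\tau}. \tag{16}$$

Since $T_i\le Q_e(r_i)\delta_i/(2\pi r_i^3)$, this implies $1/T_f\le\mathrm{const}\,(1/T_i+\tau)$.

For $P=a=0$, condition (9) can be replaced by $(q^2-m^2)r_f^2<1/4$, however small $r_i$ is. Use $Y=1-Q/r+bz$ and $\xi=2b-iqr$, as Lee [13] does with $b=1/4$. Then

$$G=b^2z^2+z\big(2b-4b^2+(m^2-q^2)r^2\big).$$

This is non-negative for $b_\pm=(1\pm2\nu)/4$, where now $\nu^2=\frac14-\max\{q^2-m^2,0\}\,r_f^2$. For $F_f=0$ the same proof gives

$$\frac{\sqrt{r_f}}{\delta_f}\le\frac{\sqrt{r_i}}{\delta_i}+\frac{4b_+^2+q^2r_f^2}{4\nu r_i^{3/2}}\,\tau .$$

The proof of Theorem 2 below also applies unchanged with this $Y$.

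### B. Normal phase space

Now fix $P$ and $a$, and set $\varrho=0$. A process on $[0,\infty)$ is *asymptotically extremal* if

$$\Psi\to0,\qquad r\to r_\infty,\qquad Q\to Q_\infty=Q_e(r_\infty).$$

Evaluate $L$, $\epsilon$ and $\mu$ at $r_\infty$, and define

$$\theta(\alpha)=\frac{\sqrt{\alpha^2+2\mu\alpha(1+\alpha)}}{\epsilon\,(1+\alpha)},\qquad C_*=\min_{0<\alpha<1,\ \theta(\alpha)<1}\ \frac{1-\alpha}{\alpha\,(1-\theta(\alpha))}. \tag{17}$$

In terms of $x=\alpha/(1+\alpha)$, we have $\theta=\sqrt{x^2+2\mu x}/\epsilon$, which increases from zero. Condition (4) says that $\theta>1$ at $\alpha=1$. The minimized expression then diverges at both ends of its range, so the minimum is attained.

Concavity of $\theta$ in $x$ gives $\theta>2x$, and hence $C_*>2$. For $m=0$ the expression equals $1/x+(1-2\epsilon)/(\epsilon-x)$, so

$$C_*=\frac{(1+\sqrt{1-2\epsilon}\,)^2}{\epsilon}. \tag{18}$$

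**Theorem 2.** *Every asymptotically extremal process that satisfies (9) with $r_f=r_\infty$ obeys*

$$\limsup_{v\to\infty}\ v\,(Q_\infty-Q)\ \ge\ C_*\,\frac{r_\infty^3}{Q_\infty}. \tag{19}$$

*Proof.* Condition (9) implies (4) at $r_\infty$, because $\gamma r_\infty\ge EL$ and $\sigma\le1/L$. We show first that a weighted energy of $\Psi$ is infinite, and then that faster charging would make it finite.

*Step 1: $\int^\infty\lambda^2|\Psi'|^2d\lambda=\infty$.* The proof of Theorem 1 gives $Y>0$ and $\mathcal M>0$. If $p$ vanished somewhere, $\Psi$ would be constant from then on, hence zero, and $Y$ would vanish. So $p>0$.

From (12) and $p'=-r|\Psi'|^2$,

$$\Big(\frac{\mathcal M}{p}\Big)'=G+\Big|\xi\Psi+\frac{rY}{p}\Psi'\Big|^2\ge0 .$$

This is the analogue of Eq. (14) of [13]. It shows that $Y^2/p$ is bounded below by a positive constant.

Suppose the integral were finite. By Hardy's inequality, $t(\lambda)=\int_\lambda^\infty(s^2|\Psi'|^2+|\Psi|^2)\,ds$ would be finite and tend to zero. We have

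$$p=\int_\lambda^\infty r|\Psi'|^2ds,\qquad r_\infty-r=\int_\lambda^\infty(s-\lambda)\,r|\Psi'|^2ds,$$

while $z$ and $|Q_\infty-Q|$ are $O\big(\int_\lambda^\infty|\Psi||\Psi'|\,ds\big)$. By Cauchy–Schwarz, $r_\infty-r$, $z$ and $|Q_\infty-Q|$ are all $O(\sqrt{tp})$. Thus $Y^2/p=O(t)\to0$, a contradiction.

*Step 2: late-time equations.* Put

$$\Sigma=\frac{r_\infty-r}{L^2},\quad D=\frac{Q_\infty(Q_\infty-Q)}{r_\infty^3},\quad \psi=\frac{\sqrt{r_\infty}}{L}\Psi,\quad n=\frac{y}{2r_\infty},\quad j=\mathrm{Im}(\bar\psi\psi').$$

Equations (5) and (6) become

$$\Sigma''=[1]\,|\psi'|^2,\quad D'=-[1]\,\epsilon j,\quad n'=[1]D-[1]\Sigma-[1]\tfrac\mu2|\psi|^2,\quad v'=\frac{[1]}{n}. \tag{20}$$

Each symbol $[1]$ stands for a factor $1+O(\Sigma+|D|)$, which tends to one. Also $\Sigma\ge0$ and $\Sigma'\to0$. Since $n'$ is bounded, $v\to\infty$.

Assume that (19) fails, so that $D\le C/v$ at late times for some $0<C<C_*$. Let

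$$H(\alpha)=\int_1^\infty\lambda^{\alpha+1}|\psi'|^2d\lambda .$$

We shall prove $H(1)<\infty$, contradicting Step 1.

*Step 3: $H(\alpha_1)<\infty$ for some $\alpha_1>0$.* At late times (20) gives $d\ln n/dv\le3C/v$. Hence $n=O(v^{3C})$ and $\lambda=O(v^{3C+1})$. So $D\le O(\lambda^{-2\alpha_1})$ with $\alpha_1=1/(6C+2)$.

Because $n>0$ and $\lambda^{\alpha_1-1}$ decreases, integration by parts bounds $\int^{\lambda_2}\lambda^{\alpha_1-1}n'\,d\lambda$ from below, uniformly in $\lambda_2$. The equation for $n'$ then gives $\int^\infty\lambda^{\alpha_1-1}\Sigma\,d\lambda<\infty$. Integrating the equation for $\Sigma''$ twice and exchanging the order of integration gives $H(\alpha_1)<\infty$.

*Step 4: raising the exponent.* We find a fixed $\eta\in(0,\alpha_1/2)$ such that, for every $\alpha\in[\alpha_1,1]$, finiteness of $H(\alpha-\eta)$ implies finiteness of $H(\alpha)$. Finitely many applications then finish the proof.

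Take $\lambda_1$ so large that, beyond it, $D\le C/v$ and all factors $[1]$ lie within $\eta$ of one. All integrals below run over $[\lambda_1,\infty)$. For $R\ge1$ set

$$W=\lambda^{\alpha-1}(1+\lambda/R)^{-\eta},\qquad H_W=\int\lambda^2W|\psi'|^2 .$$

Then $H_W<\infty$ by assumption, and $\alpha-1-\eta\le\lambda W'/W\le\alpha-1$.

Write $A\simeq B$ when $|A-B|\le O(\eta)H_W+O(1)$, and write $A\lesssim B$ for the corresponding one-sided inequality. The constant in $O(\eta)$ depends only on $\alpha_1,\epsilon,\mu$. The $O(1)$ terms come from $\lambda_1$ and are bounded independently of $R$.

Since $(\lambda W)'\ge\alpha_1W/2$, Hardy's inequality gives $\int W|\psi|^2=O(H_W)$. Cauchy–Schwarz then gives $\int\lambda W|\psi||\psi'|=O(H_W)$. By (20) and Fubini's theorem, the integrals of $W|D|$, $W\Sigma$ and $\lambda W|\Sigma'|$ are also $O(H_W)$. The same bounds make the boundary terms at infinity vanish in the following integrations by parts:

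$$\alpha\!\int\! W|\psi|^2\simeq-\!\int\!\lambda W(|\psi|^2)',\qquad \alpha\!\int\! WD\simeq\epsilon\!\int\!\lambda Wj,\qquad \alpha(1+\alpha)\!\int\! W\Sigma\simeq H_W. \tag{21}$$

Choose $\omega>0$ with

$$\omega^2=\tfrac14\alpha^2+\tfrac12\mu\alpha(1+\alpha),\qquad\text{that is,}\qquad 2\omega=\epsilon(1+\alpha)\theta. \tag{22}$$

Expanding a square and using (21),

$$0\le\int W\Big|\lambda\psi'+\Big(\frac\alpha2-i\omega\Big)\psi\Big|^2\simeq H_W-2\omega\!\int\!\lambda Wj+\frac{\mu\alpha(1+\alpha)}{2}\!\int\! W|\psi|^2 .$$

Therefore $X\equiv\int W(\Sigma+\frac\mu2|\psi|^2)$ satisfies $X\gtrsim\theta\int WD$. By (21) it also satisfies $X\gtrsim H_W/2$.

Fix a small $\zeta>0$ and let $\vartheta=\min\{1,(1-\zeta)\theta\}$. Averaging these two inequalities with weights $\vartheta/\theta$ and $1-\vartheta/\theta\ge\zeta$ gives

$$X\gtrsim\vartheta\int WD+\tfrac\zeta2H_W .$$

Next, $n>0$ implies

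$$(1-\alpha)\int\frac{Wn}\lambda\le-\int W'n\le\int Wn'+O(1).$$

By (20), $\int Wn'\simeq\int WD-X$. Hence

$$(1-\alpha)\int\frac{Wn}{\lambda}+\frac\zeta2H_W\ \lesssim\ (1-\vartheta)\,C\int\frac Wv . \tag{23}$$

The first term is absent when $\alpha=1$ and finite when $\alpha<1$. The right side is absent when $\vartheta=1$.

To bound the right side, use the elementary inequality

$$\frac{2W}{v}\le\frac{\alpha W}{\lambda v'}+\frac{\lambda Wv'}{\alpha v^2}.$$

Integrate it over $[\lambda_1,\lambda_2]$, integrating the last term by parts. The boundary term at $\lambda_2$ is negative, and $(\lambda W)'\le\alpha W$. Letting $\lambda_2\to\infty$ gives

$$\int\frac Wv\le\alpha(1+2\eta)\int\frac{Wn}{\lambda}+O(1). \tag{24}$$

We claim that, for small enough $\zeta$ and $\eta$,

$$(1-\vartheta)\,C\alpha(1+2\eta)\le1-\alpha\qquad\text{for all }\alpha\in[\alpha_1,1].$$

Since $\theta(1)>1$, we have $\vartheta=1$ on a fixed interval $[\alpha_2,1]$ for all small $\zeta$, and there the claim is trivial. On the remaining compact interval, $C<C_*$ makes the inequality strict at $\zeta=\eta=0$. Continuity then proves the claim.

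Combining (23) and (24) now gives $(\zeta/2-O(\eta))H_W\le O(1)$. We fix $\zeta$ first and then take $\eta$ small enough. Letting $R\to\infty$, monotone convergence gives $H(\alpha)<\infty$. ∎

### C. Processes that attain the bounds

**Theorem 3.** *Fix $P$, $a$, $q>0$, $m\ge0$, and a radius $r_\infty$ at which (4) holds. The following processes exist, with $r_i$ arbitrarily close to $r_\infty$ and hence satisfying (9).*

1. *An asymptotically extremal process with $v(Q_\infty-Q)\to C_*r_\infty^3/Q_\infty$, on which $v|\Psi|^2$ tends to a positive constant.*
2. *A family of finite processes ending on horizons of radius $r_\infty$, with $T_i$ bounded below, $T_f\to0$ and $\tau T_f$ bounded.*

*Proof.* Choose $\alpha\in(0,1)$ with $\theta(\alpha)<1$, take $\omega$ from (22), and set

$$\psi=A\,\chi(\lambda)\,(1+\lambda)^{-\alpha/2+i\omega}. \tag{25}$$

Here $A>0$, and $\chi$ is smooth and non-decreasing, zero near $\lambda=0$, and equal to one for $\lambda\ge\lambda_c$.

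First put $\chi=1$ and replace every $[1]$ in (20) by one. Integrating from infinity gives

$$D=D_0\equiv\frac{\epsilon\omega}{\alpha}A^2(1+\lambda)^{-\alpha},\qquad \Sigma+\frac\mu2|\psi|^2=\frac{2\omega^2A^2}{\alpha(1+\alpha)}(1+\lambda)^{-\alpha}=\theta D_0 .$$

Thus $n'=(1-\theta)D_0>0$.

Restoring $\chi$ changes these functions only for $\lambda<\lambda_c$. It lowers $D$ by at most $\epsilon\omega A^2\lambda_c$, raises $\Sigma$ by at most $A^2\int\lambda\chi'^2d\lambda$, and does not raise $|\psi|$. Both $\lambda_c$ and $\int\lambda\chi'^2d\lambda$ can be made arbitrarily small by letting $\chi$ vary slowly in $\ln\lambda$. We fix $\chi$ so that $n'\ge\frac12(1-\theta)D_0$ everywhere.

Now solve the exact equations (5) by

$$r=r_\infty-\int_\lambda^\infty(s-\lambda)\,r|\Psi'|^2ds,\qquad Q=Q_\infty-q\int_\lambda^\infty r^2\,\mathrm{Im}(\bar\Psi\Psi')\,ds,\qquad y=\int_0^\lambda h\,ds .$$

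For small $A$ the first equation is a contraction on bounded functions. Every factor $[1]$ is then $1+O(A^2(1+\lambda)^{-\alpha})$. The correction to $n'$ is $O(A^4(1+\lambda)^{-2\alpha})$, so $n'>0$ still holds, and $N>0$ for $\lambda>0$.

Near $\lambda=0$ the field vanishes, with $y(0)=0$ and $h(0)>0$. The cone therefore starts in the exterior of a static solution with $T_i>0$ and $r_i=r_\infty-O(A^2)$.

At late times,

$$D\sim D_0,\qquad n\sim\frac{1-\theta}{1-\alpha}\,\lambda D_0,\qquad v\sim\frac{1-\alpha}{\alpha(1-\theta)\,D_0}.$$

Choosing the minimizer in (17) proves part 1.

For part 2, multiply (25) by a fixed smooth cutoff in $\lambda/R$ that equals one for $\lambda\le R$ and zero for $\lambda\ge2R$. Take the final value of $D$ to be $BA^2R^{-\alpha}$ rather than zero. The cutoff changes $D$ and $\Sigma$ by $O(A^2R^{-\alpha})$.

Fix $B$ large and then $A$ small, both independently of $R$. Then $n'\ge cA^2(1+\lambda)^{-\alpha}$ on $[0,2R]$ for some constant $c>0$. It follows that $T_i$ is bounded below, $\tau=O(R^\alpha)$ and $T_f=O(R^{-\alpha})$. Letting $R\to\infty$ proves part 2. ∎

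The BF bound cannot be dropped. If $\epsilon^2>\frac14+\mu$, then $\theta(1)<1$, and we may take $\alpha=1$ and $B=0$ in the last construction. On $(0,2R]$ this gives

$$n\ge cA^2\ln(1+\lambda)-O(A^2\lambda/R),$$

which is positive for large $R$. The horizon then becomes extremal in finite time, as in the asymptotically flat case [13].

## IV. Conclusion

We have replaced the infinitesimal test of [2] by bounds that hold for a self-gravitating scalar field of any amplitude and duration. The first and second laws hold in both phase spaces. Under condition (9), with $P$ non-decreasing and $a$ non-increasing, the black hole can be neither overcharged nor made extremal in finite time. Its temperature falls no faster than $1/\tau$, and this order is optimal.

In the normal phase space, an asymptotic approach to extremality obeys (19) with the sharp constant (17). For example, a massless field with $qM<1/2$ that drives any subextremal RN black hole to an extremal one of mass $M$ must satisfy

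$$\limsup_{v\to\infty}\ v\,(M-Q)\ \ge\ \frac Mq\Big(1+\sqrt{1-2qM}\Big)^2 .$$

For every mass of the field, $C_*$ remains above $2$ below the BF threshold. Above the threshold no such bound exists, so the speed limit disappears discontinuously.

Theorem 3 also covers $m\ge q$, where it gives $|\Psi|\sim\mathrm{const}\cdot v^{-1/2}$. The decay exponent $1/2$ in [14] therefore cannot be improved using the horizon equations alone.

The results have the following limits.

- We assume spherical symmetry and do not treat equality in (4).
- The constant $K$ in the finite-time bound is not claimed to be optimal.
- The optimal processes are exact smooth solutions of the null constraints, with time measured by (6). We have not constructed global exteriors for them, so the existence question of [14] for complete spacetimes remains open. The lower bounds do not depend on this construction.
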